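\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{geometry}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\sX}{{\mathsf X}}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title{A Short Proof of the Strong Consistency of Batch Means
  for Markov Chain Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Fixed-width stopping rules for Markov chain Monte Carlo rely on a
  strongly consistent estimate of the variance in the central limit
  theorem.  Jones, Haran, Caffo and Neath showed that batch means
  provides one when the chain is geometrically ergodic.  Their proof
  and its later refinements pass through a strong approximation by
  Brownian motion.  We give a short direct proof based on H\"older's
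  inequality, the ergodic theorem and an elementary exponential
  supermartingale.  It needs $2+\delta$ moments in place of $4+\delta$,
  uses no minorization condition, and allows the batch size to grow
  arbitrarily slowly.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\pi$ be a probability distribution on a space $\sX$ and let $g$ be
a real-valued function whose mean $E_\pi g$ we wish to know.  Markov
chain Monte Carlo (MCMC) estimates this mean by
$\bar g_n := n^{-1}\sum_{i=0}^{n-1} g(X_i)$, where
$X=\{X_0,X_1,\ldots\}$ is a Markov chain that leaves $\pi$ invariant.
For a well-behaved chain the error $\bar g_n-E_\pi g$ is approximately
normal with variance $\sigma_g^2/n$, where
\begin{equation}
\label{eq:sigma}
\sigma_g^2 := \text{var}_\pi\{g(X_0)\}
  + 2\sum_{k=1}^\infty \text{cov}_\pi\{g(X_0),g(X_k)\} \; .
\end{equation}
A fixed-width rule runs the chain until the resulting confidence
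interval is short enough.  Because the run length is then random, the
justification of such rules by \citet{glyn:whit:1992} asks for an
estimator of $\sigma_g^2$ that converges with probability 1.

The method of batch means (BM) cuts the run into $a_n$ batches of
length $b_n$ and rescales the sample variance of the batch averages.
\citet{dame:1994} proved that BM is strongly consistent when the
partial sums obey a strong invariance principle, that is, when they can
be closely coupled to a Brownian motion.  The main theorem of
\citet{jone:2006} carries this over to geometrically ergodic chains
with $E_\pi|g|^{4+\delta}<\infty$.  Later work has weakened the
hypotheses and treated other estimators; see \citet{bedn:latu:2007},
\citet{fleg:jone:2010}, \citet{vats:2019} and \citet{bane:vats:2024}.
All of these papers keep the strong invariance principle.  It is by far
the deepest ingredient, and its error term imposes a lower bound on the
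growth of $b_n$.

We prove the theorem of \citet{jone:2006} without it.  After the usual
martingale approximation, BM is an ergodic average of squared
martingale differences plus a sum of cross products.  H\"older's
inequality shows that, on almost every path, no batch carries more than
a fraction $O(a_n^{-\gamma})$ of the quadratic variation, for some
$\gamma>0$.  This makes the partial sums inside every batch small,
which in turn makes the cross products small.  The same H\"older bound
controls the error of the martingale approximation as soon as
$b_n\to\infty$.

Section~\ref{sec:theory} collects the Markov chain facts we need.
Section~\ref{sec:oa} states the result and compares the argument with
earlier ones.  The two appendices contain the proofs.

\section{Basic Markov Chain Theory}
\label{sec:theory}

Throughout, $X$ is Harris ergodic (aperiodic, $\pi$-irreducible and
positive Harris recurrent) on a countably generated state space, with
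transition kernel $P$ and invariant distribution $\pi$.  Write
$Pf(x)=\int f(y)P(x,dy)$ and $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$.  We
use two textbook properties of such chains
\citep[Chs.~13 and~17]{meyn:twee:1993}.  First, for every initial
distribution $\lambda$,
\begin{equation}
\label{eq:tv}
\|\lambda P^k-\pi\|\to 0 \quad\text{as } k\to\infty \; .
\end{equation}
Second, if $X_0\sim\pi$ then $X$ is a stationary ergodic sequence, so
the ergodic theorem applies to every integrable function of
$(X_i,X_{i+1})$.

The chain is \textit{geometrically ergodic} if
$\|P^k(x,\cdot)-\pi\|\le M(x)t^k$ for some $t<1$ and some function $M$
that is finite $\pi$-almost everywhere.  A classical equivalent
condition is that, for some $C<\infty$ and $0<\rho<1$,
\begin{equation}
\label{eq:geo}
\int \|P^k(x,\cdot)-\pi\|\,\pi(dx)\le C\rho^k
  \quad\text{for all } k\ge 0 \; ;
\end{equation}
see \citet[Theorem 2.1]{numm:tuom:1982} or
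\citet[Theorem 3.7]{brad:2005}.  Of course \eqref{eq:geo} is immediate
when $E_\pi M<\infty$, which many authors include in the definition.

\subsection{The Martingale Approximation}

Set $\F_i=\sigma(X_0,\ldots,X_i)$.  The next lemma is the standard
decomposition of \citet{gord:lifs:1978}, with the integrability that
follows from \eqref{eq:geo}.  It is the only place where geometric
ergodicity is used.

\begin{lemma}
\label{lemma:poisson}
Let $X$ be geometrically ergodic with $X_0\sim\pi$.  Assume
$E_\pi g=0$ and $E_\pi|g|^q<\infty$, and let $2<p<q$.  Then the series
\eqref{eq:sigma} converges absolutely, and there is an $h\in L^p(\pi)$
such that the variables $D_i:=h(X_{i+1})-Ph(X_i)$ satisfy, w.p.\ 1,
\begin{equation}
\label{eq:decomp}
g(X_i)=D_i+h(X_i)-h(X_{i+1}), \qquad E(D_i\mid\F_i)=0, \qquad
ED_i^2=\sigma_g^2 \; .
\end{equation}
\end{lemma}

\begin{proof} This is proved in Appendix~\ref{app:poisson}. \end{proof}

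\section{Output Analysis}
\label{sec:oa}

\subsection{Batch Means}
\label{sec:bm}

Given a deterministic batch size $b=b_n$, a run of length $n$ contains
$a=a_n=\lfloor n/b\rfloor$ complete batches
$B_j=\{(j-1)b,\ldots,jb-1\}$, $j=1,\ldots,a$.  With
$S_j=\sum_{i\in B_j}g(X_i)$, the BM estimator is
\begin{equation}
\label{eq:bm}
\hat\sigma_{BM}^2=\frac{b}{a-1}\sum_{j=1}^a
  \left(\frac{S_j}{b}-\bar g_n\right)^2 .
\end{equation}

\begin{proposition}
\label{prop:bm}
Let $X$ be a Harris ergodic, geometrically ergodic Markov chain with
invariant distribution $\pi$, and let $g:\sX\to\mathbb R$ be measurable
with $E_\pi|g|^{2+\delta}<\infty$ for some $\delta>0$.  If
\begin{enumerate}
\item $b_n\to\infty$ as $n\to\infty$, and
\item $\sum_n (b_n/n)^c<\infty$ for some $c\ge 1$,
\end{enumerate}
then, for every initial distribution,
$\hat\sigma_{BM}^2\to\sigma_g^2$ w.p.\ 1 as $n\to\infty$.
\end{proposition}

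\begin{proof} This is proved in Appendix~\ref{app:bm}. \end{proof}

\begin{remark}
The theorem of \citet[Proposition 3]{jone:2006} has the same
conclusion.  It assumes conditions 1 and 2, their consequences
$a_n\to\infty$ and $b_n/n\to0$, and in addition
\begin{equation}
\label{eq:old}
E_\pi|g|^{4+\delta}<\infty \qquad\text{and}\qquad
b_n^{-1}n^{2/(2+\delta)}(\log n)^3\to 0 \; .
\end{equation}
Hence Proposition~\ref{prop:bm} contains it.  It also contains their
statement of Damerdji's result for uniformly ergodic chains.  We do not
assume that $a_n$ or $b_n$ is monotone, or that $\sigma_g^2>0$.
\end{remark}

\begin{remark}
For $b_n=\lfloor n^\theta\rfloor$, Proposition~\ref{prop:bm} allows
every $0<\theta<1$.  The result of \citet{bane:vats:2024} for
geometrically ergodic chains asks for more than $2+\delta$ moments and
$\theta>\max\{2/(2+\delta),1/2\}$, which excludes the common choices
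$\theta=1/2$ and $\theta=1/3$.  For bounded $g$, short batches can be
reached through the much sharper invariance principle of
\citet{merl:rio:2015}.
\end{remark}

\begin{example}
\citet[Section 4.1]{jone:2006} estimate the mean of a Pareto
distribution with shape parameter $\beta$ using a uniformly ergodic
independence sampler.  Here $E_\pi|g|^r<\infty$ exactly when $r<\beta$.
With $b_n=\lfloor n^{1/3}\rfloor$, the conditions \eqref{eq:old}
require $\beta>8$.  Proposition~\ref{prop:bm} applies whenever
$\beta>2$, that is, whenever the target has a finite variance.
\end{example}

\subsection{Comparison with Earlier Proofs}
\label{sec:compare}

The proof of \citet{jone:2006} has four stages.  It splits the chain,
using a one-step minorization, and bounds the moments of sums over
regeneration tours.  It then invokes the strong invariance principle of
\citet{csak:csor:1995}, which rests on the
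Koml\'os--Major--Tusn\'ady approximation.  Next it quotes Damerdji's
consistency theorem for Brownian batch means, together with two
iterated-logarithm bounds.  Finally it estimates seven error terms to
transfer that theorem to the chain.  The refinements cited in
Section~\ref{sec:intro} improve the first two stages and retain the
last two.  None of the four stages appears here.

Martingale methods have been applied to related estimators.  Splitting
a quadratic form into its diagonal and a martingale of cross products
is the approach of \citet{wu:shao:2007}, \citet{atch:2011} and
\citet{atch:catt:2014}.  In particular, \citet{atch:2011} proves strong
consistency of lag-window estimators under a drift condition, with
restrictions on the bandwidth that depend on the growth of $g$.  The
closest argument to ours is that of \citet{moul:2025}, who obtain
moment bounds for overlapping batch means when $g$ is bounded and the
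chain is uniformly ergodic.  They apply Burkholder's inequality twice,
to the cross products and to the partial sums inside them.

We use the same nesting, but with the exponential supermartingale of
\citet{berc:toua:2008}.  Its bound is in terms of the quadratic
variation along the observed path, so the cross products need no
moments beyond those we already have.  What we add is the observation
that one pathwise H\"older bound, \eqref{eq:holder} below, supplies all
the control this requires and also disposes of the batch endpoints.
The endpoint errors then have to be small only on average over the
batches.  A strong invariance principle is used to make the error small
in every batch, and that is the source of the lower bound on $b_n$ in
\eqref{eq:old}.

\begin{appendix}

\section{Proof of Lemma~\ref{lemma:poisson}}
\label{app:poisson}

We use the truncation familiar from covariance inequalities for mixing
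sequences \citep{davy:1968}.  Let $\|\cdot\|_p$ be the norm of
$L^p(\pi)$, on which $P$ is a contraction.  For $L>0$ put
$g_1=g\,I(|g|\le L)$ and $g_2=g-g_1$.  Since $E_\pi g=0$,
\[
P^kg=(P^kg_1-E_\pi g_1)+(P^kg_2-E_\pi g_2) \; .
\]
At the point $x$, the first term is at most
$2L\|P^k(x,\cdot)-\pi\|$ in absolute value, and this total variation
distance is at most 1.  The second term has norm at most $2\|g_2\|_p$.
Hence \eqref{eq:geo} gives
\[
\|P^kg\|_p\le 2L(C\rho^k)^{1/p}+2\left(L^{p-q}E_\pi|g|^q\right)^{1/p} .
\]
Taking $L=\rho^{-k/q}$ shows that $\|P^kg\|_p=O(\rho^{k(1/p-1/q)})$.
Thus \eqref{eq:sigma} converges absolutely, $h:=\sum_{k\ge0}P^kg$
converges in $L^p(\pi)$, and $h-Ph=g$ holds $\pi$-almost everywhere.
This is the first identity in \eqref{eq:decomp}, and the second is the
Markov property.  Finally,
\[
ED_i^2=E_\pi h^2-E_\pi(Ph)^2=E_\pi[g\,(h+Ph)]
 =E_\pi g^2+2\sum_{k=1}^\infty E_\pi[g\,P^kg]=\sigma_g^2 \; . \tag*{\qed}
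\]

\section{Proof of Proposition~\ref{prop:bm}}
\label{app:bm}

\subsection{A Preliminary Result}

The constants implied by $O(\cdot)$ may depend on the sample path but
not on $n$.  By a \textit{difference sequence} we mean finitely many
integrable variables $d_i$, indexed by consecutive integers, such that
$d_i$ is $\F_{i+1}$-measurable, $E(d_i\mid\F_i)=0$ and
$E(d_i^2\mid\F_i)<\infty$ w.p.\ 1.  Its \textit{variation} is
$\sum_i\{d_i^2+E(d_i^2\mid\F_i)\}$.

\begin{lemma}
\label{lemma:mart}
Let $a_n\ge2$ and $v_n>0$ be constants with $\sum_n a_n^{-c}<\infty$
for some $c>0$.  For each $n$, suppose we are given at most $a_n$
difference sequences.  If the largest of their variations is $O(v_n)$
w.p.\ 1, then the largest absolute value of their partial sums is
$O(\sqrt{v_n}\,\log a_n)$ w.p.\ 1.
\end{lemma}

\begin{proof}
For real $x$ we have $0<1-x+x^2/2\le e^{-x+x^2/2}$ and
$(1-x+x^2/2)(1+x+x^2/2)=1+x^4/4\ge1$.  Therefore
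$e^{x-x^2/2}\le 1+x+x^2/2$, and so for every real $s$
\[
E\left(e^{sd_i-s^2d_i^2/2}\mid\F_i\right)
 \le 1+\frac{s^2}{2}E(d_i^2\mid\F_i)\le e^{s^2E(d_i^2\mid\F_i)/2} \; .
\]
It follows that
\[
Z_k:=\exp\Big(s\sum_{i<k}d_i
  -\frac{s^2}{2}\sum_{i<k}\{d_i^2+E(d_i^2\mid\F_i)\}\Big)
\]
is a positive supermartingale starting at 1.  By the maximal
inequality, $\Pr(\max_k Z_k\ge a_n^{c+1})\le a_n^{-c-1}$.  Use this for
each sequence given at stage $n$, with $s=\pm v_n^{-1/2}$.  These
probabilities add up to at most $2a_n^{-c}$, which is summable.  By the
Borel--Cantelli lemma, w.p.\ 1 for all large $n$, every one of the
sequences satisfies
\[
v_n^{-1/2}\max_k\Big|\sum_{i<k}d_i\Big|
 \le (c+1)\log a_n+\frac{1}{2v_n}\sum_i\{d_i^2+E(d_i^2\mid\F_i)\} \; .
\]
The last term is $O(1)$ by assumption.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bm}}

Subtracting a constant from $g$, we may assume $E_\pi g=0$.  Condition
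2 gives $a\to\infty$ and $(a-1)b/n\to1$.  We discard the finitely many
$n$ with $a_n<2$.  Then $\sum_n a_n^{-c}<\infty$, because
$a\ge n/(2b)$.  Put
\[
N_n:=\Big\{\sum_{j=1}^a(S_j-b\bar g_n)^2\Big\}^{1/2} .
\]
Since $\hat\sigma_{BM}^2=N_n^2/\{(a-1)b\}$, it suffices to show that
the event $A=\{N_n/\sqrt n\to\sigma_g\}$ has probability 1.  In steps
1--3 we take $X_0\sim\pi$, and all statements hold w.p.\ 1.

\begin{enumerate}
\item \textit{Sums over small sets of times.}  Fix $2<p<2+\delta$, set
  $\gamma=1-2/p>0$, and take $h$ and $D_i$ from
  Lemma~\ref{lemma:poisson}.  Define
  \[
  V_i:=D_i^2+E(D_i^2\mid\F_i), \qquad U_i:=V_i+h(X_i)^2 \; .
  \]
  Then $U_i$ is a fixed function of $(X_i,X_{i+1})$ with
  $EU_i^{p/2}<\infty$.  By the ergodic theorem,
  $K:=\sup_{n\ge1}(n^{-1}\sum_{i=0}^nU_i^{p/2})^{2/p}$ is finite.
  H\"older's inequality now gives
  \begin{equation}
  \label{eq:holder}
  \sum_{i\in J}U_i\le Kn\,(|J|/n)^{\gamma}
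  \qquad\text{for all } n\ge 1 \text{ and all }
  J\subseteq\{0,\ldots,n\} \; .
  \end{equation}
  In particular $\sum_{i<n}V_i\le Kn$, and
  $\sum_{i\in B_j}V_i\le Kna^{-\gamma}$ for every $j\le a$.

\item \textit{The martingale part.}  Let $M_j=\sum_{i\in B_j}D_i$.  For
  $i\in B_j$ let $W_i=\sum_{l\in B_j,\,l<i}D_l$, which is
  $\F_i$-measurable.  Expanding the squares,
  \begin{equation}
  \label{eq:expand}
  \sum_{j=1}^aM_j^2=\sum_{i<ab}D_i^2+2\sum_{i<ab}W_iD_i \; .
  \end{equation}
  Each of the $a$ difference sequences $(D_i)_{i\in B_j}$ has variation
  at most $Kna^{-\gamma}$, so Lemma~\ref{lemma:mart} yields
  \[
  \max_{i<ab}W_i^2=O(na^{-\gamma}\log^2a) \; .
  \]
  The products $W_iD_i$ are integrable, since both factors are square
  integrable.  They form a single difference sequence, whose variation
  is
  \[
  \sum_{i<ab}W_i^2V_i\le Kn\max_{i<ab}W_i^2=O(n^2a^{-\gamma}\log^2a) \; .
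  \]
  A second use of Lemma~\ref{lemma:mart} yields
  $\sum_{i<ab}W_iD_i=O(na^{-\gamma/2}\log^2a)=o(n)$.  Applying the
  ergodic theorem to the first sum on the right of \eqref{eq:expand},
  we conclude that $n^{-1}\sum_{j=1}^aM_j^2\to ED_0^2=\sigma_g^2$.

\item \textit{Endpoints and centering.}  By \eqref{eq:decomp},
  $S_j=M_j+h(X_{(j-1)b})-h(X_{jb})$.  The triangle inequality in
  $\mathbb R^a$ and the bound $ab\le n$ give
  \begin{equation}
  \label{eq:triangle}
  \Big|N_n-\Big\{\sum_{j=1}^aM_j^2\Big\}^{1/2}\Big|
  \le 2\Big\{\sum_{j=0}^ah(X_{jb})^2\Big\}^{1/2}
     +\frac{|n\bar g_n|}{\sqrt a} \; .
  \end{equation}
  The sum on the right has $a+1\le 2n/b$ terms.  By \eqref{eq:holder}
  it is at most $Kn(2/b)^\gamma$, which is $o(n)$ by condition 1.  Also
  \[
  n\bar g_n=\sum_{i<n}D_i+h(X_0)-h(X_n)=O(\sqrt n\,\log a) \; ,
  \]
  by Lemma~\ref{lemma:mart} with $v_n=n$ for the sum and by
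  \eqref{eq:holder} for the other two terms.  So the right side of
  \eqref{eq:triangle} is $o(\sqrt n)$.  Together with step 2 this shows
  that $\Pr_\pi(A)=1$.

\item \textit{Other initial distributions.}  As a function of
  $(g(X_0),\ldots,g(X_{n-1}))$, the quantity $N_n$ is a seminorm, and
  it is at most $2\sum_{i<n}|g(X_i)|$.  Replacing
  $g(X_0),\ldots,g(X_{k-1})$ by zeros therefore changes $N_n$ by $O(1)$
  and does not affect $A$.  Thus $A\in\sigma(X_k,X_{k+1},\ldots)$ for
  every $k$.  For any initial distribution $\lambda$, the Markov
  property gives
  \[
  |{\Pr}_\lambda(A)-{\Pr}_\pi(A)|\le\|\lambda P^k-\pi\| \; ,
  \]
  and the right side tends to 0 by \eqref{eq:tv}.  Hence
  $\Pr_\lambda(A)=1$. \qed
\end{enumerate}

\begin{remark}
When $b$ does not divide $n$, one may prefer to center \eqref{eq:bm} at
$\bar g_{ab}$.  The same proof applies, with $ab\,\bar g_{ab}$ in place
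of $n\bar g_n$ in step 3.
\end{remark}

\end{appendix}

\end{document}
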